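\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rat}{\mathfrak{r}}
\newcommand{\Uqb}{\mathcal{U}_q\mathfrak{b}}
\newcommand{\Uqlg}{\mathcal{U}_q(\mathcal{L}\mathfrak{g})}
\newcommand{\bpsi}{\mathbf{\Psi}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Twisted categories $\catO^w$ and Zariski density]{Simple modules in the twisted categories $\catO^w$ via Zariski density}
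\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Wang's classification of the simple modules in the categories $\catO^w$ of a quantum affine Borel algebra. A bound on weight multiplicities is a Zariski closed condition on the $w$-highest $l$-weight. Such a bound therefore passes from finite-dimensional representations to all rational $l$-weights. The proof uses neither limits of representations nor tensor products, and it treats all Weyl group elements $w$ at once.
\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------
\section{Introduction}
%----------------------------------------

A highest weight theory begins with the choice of a Weyl chamber. For a simple Lie algebra $\g$, or for its quantum affine algebra, the choice does not matter, because the braid group acts by automorphisms and permutes the chambers. These automorphisms do not preserve the quantum affine Borel algebra $\Uqb$. Each element $w$ of the Weyl group thus leads to its own category $\catO^w$ of $\Uqb$-modules, whose weights are bounded in the direction of $w\Phi_+$.

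For $w=e$, this is the category $\catO$ of D.~Hernandez and M.~Jimbo \cite{HJ}. They showed that its simple objects are indexed by tuples of rational functions, and obtained them from tensor products of prefundamental representations. A.~Negu\c{t} has since constructed the same modules with shuffle algebras \cite{Negut}; see also \cite{HN}.

The categories $\catO^w$ were introduced by K.~Wang \cite{Wang}, in connection with the Weyl group symmetry of $q$-characters found by E.~Frenkel and D.~Hernandez \cite{FH1,FH2}. Wang proved that the simple objects of $\catO^w$ are exactly the irreducible $w$-highest weight modules whose $w$-highest $l$-weight is rational \cite[Theorem~5.11]{Wang}. The hard part is to produce a module with finite-dimensional weight spaces for every rational $l$-weight. Wang does this by twisting inductive and projective systems of Kirillov--Reshetikhin modules by two families of Lusztig automorphisms, defining actions of $\Uqb$ on the limits, and taking tensor products with the help of Damiani's coproduct formula. We know of no other proof for general $w$.

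In this article we replace that construction by two observations. First, the existence of a $w$-highest weight module with prescribed upper bounds on its weight multiplicities is expressed by polynomial equations in the $l$-weight. Secondly, the weight multiplicities of a finite-dimensional simple module, at a fixed distance from the highest weight, are bounded in terms of the degrees of the denominators of its highest $l$-weight. Extremal vectors of finite-dimensional modules then supply enough solutions of the equations to force every rational $l$-weight to be a solution, for suitable bounds. The case $w=e$ is not assumed, and positive and negative prefundamental representations need no separate treatment.

We rely on four published results, stated in Section~\ref{sec:prelim}: Drinfeld's presentation, Beck's commutation relations for root vectors, the existence of the finite-dimensional simple modules, and Chari's formula for their extremal $l$-weights. None of them concerns infinite-dimensional modules. From \cite{Wang} we take only the definitions and the statement to be proved.

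Several ideas come from earlier work. Letting the length of a Kirillov--Reshetikhin string become a continuous parameter goes back to \cite{HJ} and to the analytic continuation of E.~Mukhin and C.~Young \cite{MY}; see also \cite{Zhang}. Our multiplicity bound is a uniform version of the finiteness argument of V.~Chari and A.~Pressley \cite[Section~5]{CP}, as used in \cite[Section~3.2]{MY}. Root vectors are reordered by the filtration argument of \cite{DK} and \cite[Section~1.8]{BK}, and the semicontinuity of the rank of a Shapovalov form is classical. The necessity of rationality is proved as in \cite{HJ,Wang}. Our contribution is to apply the closure argument directly to the $w$-highest $l$-weights of $\Uqb$.

The sections are arranged as follows.

In Section~\ref{sec:prelim}, we fix notation and state the results that we quote.

In Section~\ref{sec:bound}, we bound the weight multiplicities of finite-dimensional simple modules (Proposition~\ref{prop:bound}).

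In Section~\ref{sec:Ow}, we show that such bounds are closed conditions (Proposition~\ref{prop:closed}) and deduce the classification (Theorem~\ref{thm:main}).

In Section~\ref{sec:further}, we indicate what the method leaves open.

%----------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------

\subsection{Quantum affine algebras}
Let $\g$ be a finite-dimensional complex simple Lie algebra, with Cartan subalgebra $\mathfrak h$, Cartan matrix $(C_{ij})_{i,j\in I}$, simple roots $\alpha_i$, positive roots $\Phi_+$, weight lattice $P$, root lattice $\Lambda$ and Weyl group $W$. The invariant form satisfies $\langle\alpha_i,\alpha_j\rangle=d_iC_{ij}$. Put $\Lambda_+=\sum_i\N\alpha_i$, where $0\in\N$, and let $\hgt\beta$ be the height of $\beta\in\Lambda_+$. Let $q\in\C^*$ not be a root of unity, and put $q_i=q^{d_i}$. Some of our references take $q$ to be an indeterminate; we use their results at this value of $q$, as is done in \cite{HJ,Wang}.

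Let $\Uqlg$ be the untwisted quantum affine algebra with its central element set to $1$. Its Chevalley generators are $e_i,f_i,k_i^{\pm1}$ for $i\in I\sqcup\{0\}$, and $k_0$ is a Laurent monomial in the other $k_i$. The Borel algebra $\Uqb$ is the subalgebra generated by all the $e_i$ and $k_i^{\pm1}$. It is graded by $\Lambda$: the component $(\Uqb)_\beta$ consists of the $x$ with $k_ixk_i^{-1}=q^{\langle\alpha_i,\beta\rangle}x$ for all $i\in I$.

By \cite{Drinfeld,Beck1}, $\Uqlg$ is also generated by elements $x^\pm_{i,r}$ of weight $\pm\alpha_i$ and commuting elements $k_i^{\pm1}$, $h_{i,\pm m}$ ($i\in I$, $r\in\Z$, $m\ge1$). Set
\[
\phi_i^\pm(u)=\sum_{r\in\Z}\phi^\pm_{i,r}u^r
=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{m\ge1}h_{i,\pm m}u^{\pm m}\Big).
\]
The relations that we need are
\begin{gather}
(q_i-q_i^{-1})\,[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,(\phi^+_{i,r+s}-\phi^-_{i,r+s}),\label{eq:comm}\\
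x^-_{i,r+1}x^-_{j,s}-q_i^{-C_{ij}}x^-_{i,r}x^-_{j,s+1}
=q_i^{-C_{ij}}x^-_{j,s}x^-_{i,r+1}-x^-_{j,s+1}x^-_{i,r}.\label{eq:quad}
\end{gather}
We have $\Uqlg=U^-U^0U^+$, where $U^\pm$ is generated by the $x^\pm_{i,r}$ and $U^0$ by the commuting generators. For $m\ge0$, the elements $x^+_{i,m}$, $x^-_{i,m+1}$ and $\phi^+_{i,m}$ lie in $\Uqb$. We write $\mathcal H\subset\Uqb$ for the commutative subalgebra generated by the $k_i^{-1}$ and the $\phi^+_{i,m}$. It contains the $h_{i,m}$ with $m\ge1$.

\subsection{Root vectors}
Let $\E$ be the set of Beck's positive root vectors. It consists of a vector $E_{\alpha+m\delta}\in(\Uqb)_\alpha$ for each positive real affine root $\alpha+m\delta$, and of the imaginary root vectors, which up to sign are the $h_{i,m}$ with $m\ge1$. These are homogeneous polynomials in the $e_i$, of affine degrees $\alpha+m\delta$ and $m\delta$ respectively. Up to scalars, the $e_i$ are among them.

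\begin{theorem}[{\cite[Proposition~7]{Beck2}, \cite[Proposition~1.7(c)]{BK}}]\label{thm:LS}
There is a total order on $\E$ with the following property. If $E<E'$, then for some $n\in\Z$ the element $E'E-q^nEE'$ is a linear combination of products of root vectors lying strictly between $E$ and $E'$.
\end{theorem}

\subsection{Representations and \texorpdfstring{$l$}{l}-weights}
Fix a logarithm of $q$. The weight spaces of a module $V$ are
\[
V_\lambda=\{v\in V\mid k_iv=q^{\langle\alpha_i,\lambda\rangle}v\ \text{ for all } i\in I\},\qquad\lambda\in\mathfrak h^*.
\]
We identify two weights when they give the same eigenvalues. Distinct elements of $P$ remain distinct.

An \emph{$l$-weight} is a tuple $\bpsi=(\psi_i(u))_{i\in I}$ of power series $\psi_i(u)=\sum_{m\ge0}\psi_{i,m}u^m$ with $\psi_{i,0}\ne0$. Let $\X$ be the set of $l$-weights, and let $\rat\subset\X$ be the set of tuples of rational functions regular and non-zero at $0$. A \emph{polynomial function} on $\X$ is a polynomial in finitely many of the $\psi_{i,m}$ and $\psi_{i,0}^{-1}$. A subset of $\X$ is \emph{closed} if it is the common zero set of a family of polynomial functions.

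We call $\bpsi$ \emph{dominant} if there are polynomials $P_i$ with $P_i(0)=1$ and
\[
\psi_i(u)=q_i^{\deg P_i}\,P_i(q_i^{-1}u)/P_i(q_iu)\qquad(i\in I).
\]

\begin{theorem}[\cite{CP}]\label{thm:CP}
For each dominant $\bpsi$ there is a finite-dimensional simple $\Uqlg$-module $L(\bpsi)$ with a vector $v\ne0$ such that $x^+_{i,r}v=0$ for all $i,r$, and such that $\phi_i^+(u)$ and $\phi_i^-(u)$ act on $v$ by the expansions of $\psi_i(u)$ at $0$ and at $\infty$.
\end{theorem}

The weight $\lambda\in P$ of $v$ is the highest weight of $L(\bpsi)$. As for any finite-dimensional $\mathcal U_q\g$-module with weights in $P$, the weight multiplicities are $W$-invariant.

\begin{example}\label{ex:strings}
For $a\in\C^*$ and $k\ge1$, the polynomial $P_i(u)=\prod_{n=1}^k(1-aq_i^{1-2n}u)$ gives $\psi_i(u)=(t-t^{-1}au)/(1-au)$ with $t=q_i^k$. Hence the $l$-weight
\begin{equation}\label{eq:family}
\psi_i(u)=\prod_{s=1}^N\frac{t_{i,s}-t_{i,s}^{-1}a_{i,s}u}{1-a_{i,s}u}\qquad(i\in I)
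\end{equation}
is dominant whenever all $a_{i,s}\in\C^*$ and all $t_{i,s}\in\{q_i,q_i^2,q_i^3,\dots\}$.
\end{example}

\subsection{Braid group actions on \texorpdfstring{$l$}{l}-weights}
For $i\in I$, define $T_i:\X\to\X$ by
\[
(T_i\bpsi)_i(u)=\psi_i(q_i^2u)^{-1},\qquad
(T_i\bpsi)_j(u)=\psi_j(u)\prod_{n=1}^{-C_{ij}}\psi_i(q_i^{C_{ij}+2n}u)\quad(j\ne i).
\]
This is Chari's action, written in terms of the $\psi_j$ instead of the Drinfeld polynomials (compare \cite{FH2}). For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, put $T_w=T_{i_1}\cdots T_{i_r}$. The formulas show that $T_w$ restricts to a bijection of $\rat$. They also show that it pulls back polynomial functions to polynomial functions, so preimages of closed sets are closed.

\begin{theorem}[{\cite[Proposition~4.1]{Chari}}]\label{thm:Chari}
Let $\bpsi$ be dominant, let $\lambda$ be the highest weight of $L(\bpsi)$, and let $w\in W$. Then $\phi_i^+(u)$ acts on the line $L(\bpsi)_{w\lambda}$ by $(T_w\bpsi)_i(u)$.
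\end{theorem}

%----------------------------------------
\section{Weight multiplicities of finite-dimensional representations}\label{sec:bound}
%----------------------------------------

In this section we bound the weight multiplicities of the modules in Example~\ref{ex:strings}, independently of the parameters $t_{i,s}$ and $a_{i,s}$. For $N\ge1$ and $\beta\in\Lambda_+$, put
\[
D_N(\beta)=\prod_{\ell=1}^{\hgt\beta}|I|\,(N+\ell-1).
\]

\begin{proposition}\label{prop:bound}
Let $\bpsi$ be dominant, and let $\lambda$ be the highest weight of $L(\bpsi)$. Suppose that for each $i\in I$ there is a polynomial $Q_i$ of degree $N\ge1$, with $Q_i(0)\ne0$, such that $Q_i\psi_i$ is a polynomial. Then
\[
\dim L(\bpsi)_{\lambda-\beta}\le D_N(\beta)\qquad\text{for all }\beta\in\Lambda_+.
\]
\end{proposition}

\begin{proof}
Let $v$ be the highest weight vector, $V^0=\C v$ and $V^{\ell+1}=\sum_{i,r}x^-_{i,r}V^\ell$. As $L(\bpsi)=U^-v$, we have $L(\bpsi)_{\lambda-\beta}\subset V^{\hgt\beta}$. It is therefore enough to prove, for $\ell\ge1$, that
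\begin{equation}\label{eq:window}
V^\ell=\sum_{j\in I,\ s\in S}x^-_{j,s}V^{\ell-1}
\quad\text{for every set $S$ of $N+\ell-1$ consecutive integers.}
\end{equation}

Let $\ell=1$, and write $Q_i(u)=\sum_nQ_{i,n}u^n$. Both $Q_i(u)\phi_i^+(u)$ and $Q_i(u)\phi_i^-(u)$ act on $v$ by the polynomial $Q_i\psi_i$. So by \eqref{eq:comm}, for each $r\in\Z$ the vector
\[
v'=\sum_{n=0}^NQ_{i,n}\,x^-_{i,r-n}v
\]
is killed by all the $x^+_{j,s}$. It generates the submodule $U^-U^0v'$, which does not have the weight $\lambda$. Hence $v'=0$. Since $Q_{i,0}$ and $Q_{i,N}$ are non-zero, this recurrence expresses every $x^-_{i,r}v$ in terms of any $N$ consecutive ones.

Now assume \eqref{eq:window} for $\ell$. Let $S=\{a,\dots,b\}$ have $N+\ell$ elements, and put $Y=\sum_{j\in I,\,s\in S}x^-_{j,s}V^\ell$. For $a\le s<b$ and $y\in V^{\ell-1}$, relation \eqref{eq:quad} gives
\[
x^-_{i,r+1}(x^-_{j,s}y)\equiv q_i^{-C_{ij}}x^-_{i,r}(x^-_{j,s+1}y)\pmod Y.
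\]
As $j,s,y$ vary, the vectors $x^-_{j,s}y$ span $V^\ell$, and so do the vectors $x^-_{j,s+1}y$, by the induction hypothesis for $S\setminus\{b\}$ and $S\setminus\{a\}$. Thus the space $x^-_{i,r}V^\ell+Y$ does not depend on $r\in\Z$. For $r\in S$ it equals $Y$. Therefore $V^{\ell+1}=Y$.
\end{proof}

%----------------------------------------
\section{Categories \texorpdfstring{$\catO^w$}{Ow} of representations of Borel algebras}\label{sec:Ow}
%----------------------------------------

We fix $w\in W$. In this section we show that the matrix coefficients of a $w$-highest weight vector are polynomial in its $l$-weight, and we use this to classify the simple modules in $\catO^w$.

\subsection{Category \texorpdfstring{$\catO^w$}{Ow}}
Let $\E_w^\pm\subset\E$ be the set of the $E_{\alpha+m\delta}$ with $\alpha\in\pm w\Phi_+$.

\begin{definition}[{\cite[Section~5.1]{Wang}}]
A $\Uqb$-module belongs to $\catO^w$ if it is the direct sum of its weight spaces, these are finite-dimensional, and its weights lie in finitely many cones $\lambda_j-w\Lambda_+$.

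A vector $v\ne0$ in a $\Uqb$-module is a $w$-highest weight vector of $l$-weight $\bpsi\in\X$ if
\[
Ev=0\quad(E\in\E_w^+),\qquad\phi^+_{i,m}v=\psi_{i,m}v\quad(i\in I,\ m\ge0).
\]
A module generated by such a vector is a $w$-highest weight module of $l$-weight $\bpsi$.
\end{definition}

\begin{lemma}\label{lem:span}
The algebra $\Uqb$ is spanned by the products $FHE$, where $F$ is a word in $\E_w^-$, $H\in\mathcal H$, and $E$ is a word in $\E_w^+$. The words may be empty.
\end{lemma}

\begin{proof}
Call a word in $\E$ \emph{sorted} if its letters from $\E_w^-$ come first and its letters from $\E_w^+$ come last. The $k_i$ commute with words up to scalars, so it suffices to write every word as a linear combination of sorted words.

The \emph{content} of a word is the function $\E\to\N$ that counts its letters. Order contents lexicographically, by comparing their values at the smallest root vector where they differ. Only finitely many contents occur in a given affine degree, so we may use induction on the content. By Theorem~\ref{thm:LS}, exchanging two adjacent letters $E_1<E_2$, in either direction, changes a word by a non-zero factor and by adding words of the same degree. In the added words, $E_1$ occurs one time fewer and each smaller letter occurs equally often, so their content is smaller. Finitely many exchanges sort the word, and the induction hypothesis applies to all the added terms.
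\end{proof}

\begin{lemma}\label{lem:coeff}
There are linear forms $f_\bpsi$ on $\Uqb$, indexed by $\bpsi\in\X$, with the following properties.
\begin{enumerate}
\item For each $x\in\Uqb$, the function $\bpsi\mapsto f_\bpsi(x)$ is polynomial.
\item Let $V$ be generated by a $w$-highest weight vector $v$ of $l$-weight $\bpsi$ and weight $\lambda$. Then
\[
V=\bigoplus_{\beta\in\Lambda_+}V_{\lambda-w\beta},\qquad
V_{\lambda-w\beta}=(\Uqb)_{-w\beta}\,v,\qquad V_\lambda=\C v,
\]
and for every $x\in\Uqb$ the component of $xv$ in $V_\lambda$ is $f_\bpsi(x)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $\Uqb$ among the products $FHE$ of Lemma~\ref{lem:span}. For each basis element, write $H$ as a polynomial in the $\phi^+_{i,m}$ and $k_i^{-1}$, and let $H(\bpsi)$ be its value at $\phi^+_{i,m}=\psi_{i,m}$, $k_i^{-1}=\psi_{i,0}^{-1}$. Define $f_\bpsi(FHE)$ to be $H(\bpsi)$ if $F$ and $E$ are both empty, and $0$ otherwise. Then (1) holds.

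In the situation of (2), $FHEv$ is zero if $E$ is non-empty, and equals $H(\bpsi)Fv$ if $E$ is empty. The vector $Fv$ has weight $\lambda-w\beta$ with $\beta\in\Lambda_+$, and $\beta\ne0$ unless $F$ is empty. All the assertions follow.
\end{proof}

We make the full linear dual $(\Uqb)^*$ into a left $\Uqb$-module by $(y\cdot f)(x)=f(xy)$.

\begin{corollary}\label{cor:unique}
Every $w$-highest weight module has a simple quotient that is a $w$-highest weight module of the same $l$-weight. Two simple $w$-highest weight modules are isomorphic if and only if their $l$-weights agree.
\end{corollary}

\begin{proof}
Keep the notation of Lemma~\ref{lem:coeff}(2). A proper submodule of $V$ is a sum of weight spaces and does not contain $v$, so it lies in $\bigoplus_{\beta\ne0}V_{\lambda-w\beta}$. The sum of all proper submodules is thus proper, and the quotient by it is as required.

Send $v'\in V$ to the linear form whose value at $x$ is the coefficient of $v$ in $xv'$. This is a morphism $V\to(\Uqb)^*$ taking $v$ to $f_\bpsi\ne0$. If $V$ is simple, it follows that $V\simeq\Uqb\cdot f_\bpsi$, which depends only on $\bpsi$. Conversely, $\lambda$ is the only weight of $V$ such that all weights lie in $\lambda-w\Lambda_+$. So $V$ determines the line $\C v$, and hence $\bpsi$.
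\end{proof}

We write $L_w(\bpsi)$ for the simple $w$-highest weight module of $l$-weight $\bpsi$, when there is one.

\subsection{Closed sets of \texorpdfstring{$l$}{l}-weights}

\begin{definition}
For a function $D:\Lambda_+\to\N$, let $Z_w(D)$ be the set of $\bpsi\in\X$ for which there is a $w$-highest weight module $V$ of $l$-weight $\bpsi$ with
\[
\dim V_{\lambda-w\beta}\le D(\beta)\qquad\text{for all }\beta\in\Lambda_+.
\]
Here $\lambda$ is the weight of the $w$-highest weight vector.
\end{definition}

\begin{proposition}\label{prop:closed}
The set $Z_w(D)$ is closed.
\end{proposition}

\begin{proof}
Consider the equations
\begin{gather}
f_\bpsi(1)=1,\qquad f_\bpsi(xE)=0,\qquad f_\bpsi(x\phi^+_{i,m})=\psi_{i,m}f_\bpsi(x),\label{eq:hw}\\
\det\big(f_\bpsi(x_ry_s)\big)_{0\le r,s\le D(\beta)}=0,\label{eq:det}
\end{gather}
for all $x,x_r\in\Uqb$, $E\in\E_w^+$, $i\in I$, $m\ge0$, $\beta\in\Lambda_+$ and $y_s\in(\Uqb)_{-w\beta}$. They are polynomial in $\bpsi$ by Lemma~\ref{lem:coeff}(1). We show that their set of solutions is $Z_w(D)$.

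Let $\bpsi\in Z_w(D)$, with module $V$ and generator $v$. Then $f_\bpsi(x)$ is the coefficient of $v$ in $xv$, which gives \eqref{eq:hw}. The $D(\beta)+1$ vectors $y_sv\in V_{\lambda-w\beta}$ are linearly dependent, which gives \eqref{eq:det}.

Conversely, \eqref{eq:hw} says that $f_\bpsi$ is a $w$-highest weight vector of $l$-weight $\bpsi$ in $(\Uqb)^*$. Let $V$ be the submodule it generates. By Lemma~\ref{lem:coeff}(2), $V_{\lambda-w\beta}$ consists of the forms $y\cdot f_\bpsi$ with $y\in(\Uqb)_{-w\beta}$. By \eqref{eq:det}, any $D(\beta)+1$ of these forms are linearly dependent. So $\bpsi\in Z_w(D)$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $w=s_1$. For a $w$-highest weight vector, \eqref{eq:comm} gives $f_\bpsi(x^-_rx^+_m)=-\psi_{r+m}/(q-q^{-1})$ when $r\ge1$ and $m\ge0$. So for $\beta=\alpha_1$, the equations \eqref{eq:det} include the vanishing of the minors of a Hankel matrix. This is Kronecker's criterion for $\psi(u)$ to be rational.
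\end{example}

\subsection{Classification of simple modules in \texorpdfstring{$\catO^w$}{Ow}}

\begin{proposition}\label{prop:dense}
Let $N\ge1$ and $\bpsi\in\rat$. Suppose that every $\psi_i$ is a quotient of two polynomials of degree less than $N$. Then $T_w\bpsi\in Z_w(D_N)$.
\end{proposition}

\begin{proof}
The set $Z=\{\bpsi\in\X\mid T_w\bpsi\in Z_w(D_N)\}$ is closed by Proposition~\ref{prop:closed}. We show in three steps that it contains the required $l$-weights.

First let $\bpsi$ be one of the dominant $l$-weights of Example~\ref{ex:strings}, and let $\lambda$ be the highest weight of $L(\bpsi)$. For $\alpha\in\Phi_+$, the element $\lambda+\alpha$ is not a weight of $L(\bpsi)$, so neither is $w\lambda+w\alpha$. By Theorem~\ref{thm:Chari}, a non-zero vector of $L(\bpsi)_{w\lambda}$ is therefore a $w$-highest weight vector of $l$-weight $T_w\bpsi$. The $\Uqb$-submodule $V$ that it generates satisfies
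\[
\dim V_{w\lambda-w\beta}\le\dim L(\bpsi)_{w(\lambda-\beta)}=\dim L(\bpsi)_{\lambda-\beta}\le D_N(\beta),
\]
by Proposition~\ref{prop:bound} with $Q_i=\prod_s(1-a_{i,s}u)$. Hence $\bpsi\in Z$.

Next, evaluate on \eqref{eq:family} a polynomial function that vanishes on $Z$. The result is a polynomial in the $a_{i,s}$ and $t_{i,s}^{\pm1}$. By the first step it vanishes on a product of infinite sets, since $q$ is not a root of unity. So it is zero. Thus $Z$ contains \eqref{eq:family} for all $t_{i,s}\in\C^*$ and all $a_{i,s}\in\C$.

Finally, consider the $l$-weights
\begin{equation}\label{eq:all}
\psi_i(u)=z_i\prod_{s=1}^{N-1}\frac{1-b_{i,s}u}{1-a_{i,s}u},
\qquad z_i\in\C^*,\quad a_{i,s},b_{i,s}\in\C.
\end{equation}
If all the $a_{i,s}$ and $b_{i,s}$ are non-zero, then \eqref{eq:all} has the form \eqref{eq:family}: take
\[
t_{i,s}^2=a_{i,s}/b_{i,s}\quad(s<N),\qquad a_{i,N}=0,\qquad t_{i,N}=z_i\prod_{s<N}t_{i,s}^{-1}.
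\]
A polynomial function that vanishes on $Z$ thus gives a polynomial in the $z_i^{\pm1},a_{i,s},b_{i,s}$ that vanishes when all variables are non-zero. It is again zero, so $Z$ contains every $l$-weight \eqref{eq:all}. These are exactly the $l$-weights in the statement.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.11]{Wang}}]\label{thm:main}
For every $\bpsi\in\rat$, the simple $w$-highest weight module $L_w(\bpsi)$ exists and belongs to $\catO^w$. The map $\bpsi\mapsto L_w(\bpsi)$ is a bijection from $\rat$ onto the set of isomorphism classes of simple modules in $\catO^w$.
\end{theorem}

\begin{proof}
Let $\bpsi\in\rat$. Then $T_w^{-1}\bpsi\in\rat$, so Proposition~\ref{prop:dense} gives $\bpsi\in Z_w(D_N)$ for large $N$. This provides a $w$-highest weight module of $l$-weight $\bpsi$ with finite-dimensional weight spaces. It lies in $\catO^w$ by Lemma~\ref{lem:coeff}(2). By Corollary~\ref{cor:unique}, it has $L_w(\bpsi)$ as a quotient, and distinct $l$-weights give non-isomorphic modules.

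Conversely, let $V$ be a simple module in $\catO^w$, and let $\mu$ be one of its weights. The set $\mu+w\Lambda_+$ meets each cone $\lambda_j-w\Lambda_+$ in a finite set. So we can choose a weight $\lambda=\mu+w\beta$ of $V$ with $\beta\in\Lambda_+$ of maximal height. Then $\E_w^+$ kills $V_\lambda$. The commuting operators $\phi^+_{i,m}$ have a common eigenvector $v$ in the finite-dimensional space $V_\lambda$, and $v$ generates $V$. Hence $V\simeq L_w(\bpsi)$ for some $\bpsi\in\X$.

It remains to see that each $\psi_i$ is rational. The operators $x^-_{i,r}$ with $r\ge1$ map $V_\lambda\oplus V_{\lambda+\alpha_i}$ to $V_{\lambda-\alpha_i}\oplus V_\lambda$, and both spaces are finite-dimensional. So some non-trivial combination $y=\sum_{r=1}^Rc_rx^-_{i,r}$ kills $V_\lambda\oplus V_{\lambda+\alpha_i}$. By \eqref{eq:comm},
\[
0=(q_i-q_i^{-1})[x^+_{i,m},y]\,v=\sum_{r=1}^Rc_r\psi_{i,m+r}\,v\qquad\text{for all }m\ge0.
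\]
This means that $\psi_i(u)\sum_rc_ru^{R-r}$ is a polynomial. Therefore $\bpsi\in\rat$.
\end{proof}

\begin{remark}
The proof also gives an explicit estimate, the same for all $w$. If $\bpsi$ is as in Proposition~\ref{prop:dense} and $\lambda$ is the $w$-highest weight of $L_w(T_w\bpsi)$, then $\dim L_w(T_w\bpsi)_{\lambda-w\beta}\le D_N(\beta)$.
\end{remark}

%----------------------------------------
\section{Further direction}\label{sec:further}
%----------------------------------------

The twisted prefundamental modules $L_w(T_w\bpsi)$, where $\bpsi$ has one component $(1-au)^{\pm1}$ and all others equal to $1$, come from the points of \eqref{eq:all} with $N=2$ at which all but one of the $a_{i,1},b_{i,1}$ vanish. Our argument realizes them inside $(\Uqb)^*$. It does not describe the actions on the inductive and projective limits of \cite[Section~4]{Wang}, which are of independent interest for $q$-characters.

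Wang conjectures that the character of $L_w(T_w\bpsi)$ is the image under $w$ of the character of $L_e(\bpsi)$ \cite[Section~5.3]{Wang}. In the language of Section~\ref{sec:Ow}, this asks whether $T_w$ maps $Z_e(D)$ onto $Z_w(D)$ for every $D$. The density argument gives only upper bounds for multiplicities, and we do not settle this question.

\end{document}
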